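\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\caM}{{\mathcal M}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bsB}{{\boldsymbol B}}
\newcommand{\bsC}{{\boldsymbol C}}

\begin{document}

\title[The Gamma shape of an emerging condensate]{A short proof of the Gamma shape\\ of an emerging condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}
{\small
{\bf Abstract.}
Betz, Dereich and M\"orters showed for a general class of kinetic equations that
a condensate which forms in infinite time has width $1/t$ and the profile of a
Gamma density. We give a short, self-contained proof of their theorem. The
moment of order $-1$, multiplied by an integrating factor, is a Lyapunov
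function, and its decrease shows that this factor is integrable in time.
Integrability alone determines the profile. A mass balance then fixes its height.
}

\vspace{4mm}
\noindent
{\footnotesize {\it Keywords:} Condensation, kinetic equation, Gamma distribution,
Lyapunov function, selection, mutation, self-similar profile.}

\vspace{1mm}
\noindent
{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 35F25 (primary); 35B40; 82C26; 82C40.}
\end{quote}

\section{Motivation and background}

In a population under selection and mutation, a positive fraction of the
individuals may accumulate at the optimal fitness. In a cold Bose gas, the same
can happen at the lowest energy. Effective models describe such systems by a
density $p_t(x)$, where $x\geq0$ is the distance from the distinguished value.
Condensation in infinite time means that
\[
p_t(x)\,\dd x\longrightarrow \rho\,\delta_0+q(x)\,\dd x \qquad\text{as } t\to\infty,
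\]
with a \emph{condensate} of mass $\rho>0$ and a \emph{bulk} $q$. At large finite
times the condensate is a narrow peak, and one would like to know its form.

A Gamma density on the scale $1/t$ was found by Escobedo, Mischler and
Vel\'azquez \cite{EMV04} for a kinetic equation for bosons, and by Dereich and
M\"orters \cite{DM13} for Kingman's model \cite{K78}. The proofs use the explicit
structure of these models. Betz, Dereich and M\"orters \cite[Theorem~2.2]{BDM}
then derived the same shape from assumptions on the limiting behavior of the
coefficients near $x=0$. Their result also covers the Bose gas of Buffet, de
Smedt and Pul\'e \cite{BSP}. We know of no other proof in this generality.

The argument of \cite{BDM} obtains the profile from the exact asymptotics of an
integrating factor, called $w_t$ below. Most of the work goes into showing that
$t^{1+\beta}w_t$ has a positive finite limit, where $\beta$ is the exponent of
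the profile. Boundedness comes from a convolution estimate over three time
ranges, on a spatial window that moves with $t$. Convergence, positivity of the
limit and the mass of the profile each take a further argument.

In this note we find the profile first. For this it is enough to know that
$\int_0^\infty w_t\,\dd t<\infty$, which follows by testing the equation against
$1/x$. Once the profile is known, its height can be read off from a single mass
balance, in which the recent contribution of the source is bounded by a supremum.
No convolution of power laws has to be estimated, and no limit of a double
integral has to be computed.

Several ingredients are due to others. From \cite{BDM} we keep the integrating
factor, the treatment of the coefficients near zero, and the idea of absorbing an
error into the running maximum of $t^{1+\beta}w_t$. For Kingman's model,
summability of the discrete analogue of $w_t$ is the first step in the proof of
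\cite[Lemma~2]{DM13}. There it comes from an exact renewal equation, which the
general setting does not provide. The weight $1/x$ appears as a dual
eigenfunction in the work of Cloez and Gabriel \cite{CG} on the critical
house-of-cards model.

\section{Assumptions and main result}\label{sec2}

We work in the setting of \cite{BDM}. Write $\bbR_0^+=[0,\infty)$ and
\[
\caM_0=\{\rho\,\delta_0+p\,\dd x:\ \rho\geq0,\ p\in L^1(\bbR_0^+)\}.
\]
Given $\alpha>0$ and two arbitrary maps $\bsB,\bsC\colon\caM_0\to C(\bbR_0^+)$,
we study densities that evolve according to
\begin{equation}\label{main equation}
\partial_tp_t(x)=\bsB[p_t](x)\,p_t(x)+x^\alpha\,\bsC[p_t](x).
\end{equation}
A density and the corresponding measure share the same symbol.
\emph{Stationarity} of $p\in\caM_0$ means that the measure
$\bsB[p]\,p(\dd x)+x^\alpha\bsC[p]\,\dd x$ vanishes.

\medskip\noindent
{\bf Definition:} The convergence of $(p_t)$ to $p_\infty\in\caM_0$ is
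\emph{regular} if it holds weakly and if, for some $\delta>0$,
\begin{equation}\label{regular}
\|\bsB[p_t]-\bsB[p_\infty]\|_{C^1([0,\delta])}
+\|\bsC[p_t]-\bsC[p_\infty]\|_{C([0,\delta])}\longrightarrow0
\qquad\text{as }t\to\infty.
\end{equation}
Only the difference $\bsB[p_t]-\bsB[p_\infty]$ is required to be differentiable.
\medskip

We spell out two conventions on what counts as a \emph{solution}. First,
\eqref{main equation} holds for every $x$ in time-integrated form. Its
coefficients are measurable, and for $x\in[0,\delta]$ they are dominated by a
locally integrable function of $t$. For large $t$ this domination follows from
\eqref{regular}. Bounds at finite times are used tacitly in
\cite[Section~4]{BDM} as well, for the quantities called $\bar c$ and
$\bar\gamma_{s,t}$ there. Second, particle densities are nonnegative. Of this we
need only that
\begin{equation}\label{sign}
p_t\geq0\ \text{ on }[0,\delta]\ \text{ for all sufficiently large }t.
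\end{equation}
The same condition enters the original proof, through
\cite[Proposition~4.3(ii)]{BDM}. The appendix shows that the theorem is false
without it.

\begin{theorem}[Betz, Dereich and M\"orters]\label{main thm}
Let $(p_t)$ be a solution of \eqref{main equation} with
$p_0(x)=x^{\alpha_0}\eta(x)$, where $\alpha_0>0$ and where $\eta\geq0$ is
continuous at zero with $\eta(0)>0$. Suppose that $(p_t)$ converges regularly to
a stationary $p_\infty=\rho\,\delta_0+q\,\dd x\in\caM_0$ with $\rho>0$, and that
\begin{equation}\label{constants}
\kappa_1:=\bsC[p_\infty](0)>0,\qquad
\kappa_2:=\lim_{x\downarrow0}\frac{x^{\alpha-1}}{q(x)}\in(0,\infty).
\end{equation}
Put $\gamma=\kappa_1\kappa_2$ and $\beta=\min\{\alpha,\alpha_0\}$. Then
\begin{equation}\label{shape}
\lim_{t\to\infty}\tfrac1t\,p_t(\tfrac xt)=C\,x^\beta\e{-\gamma x},
\qquad C=\frac{\rho\,\gamma^{\beta+1}}{\Gamma(\beta+1)},
\end{equation}
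uniformly for $x$ in compact subsets of $\bbR_0^+$.
\end{theorem}

The constant $C$ gives the limit the total mass $\rho$, which is how it is
characterized in \cite{BDM}. The expression $\rho\gamma^\beta/\Gamma(\beta)$
printed there should have $\beta+1$ in place of $\beta$.

\section{An example}

Kingman's model shows why the weight $1/x$ is natural. Nothing in this section is
needed for the proof. In the continuous-time form of \cite[Section~3.1]{BDM},
$p_t$ is a probability density on $[0,1]$ and
\[
\partial_tp_t(x)=\Big((1-m)\frac{1-x}{\phi_t}-1\Big)p_t(x)+m\,u(x),
\qquad \phi_t=\int_0^1(1-x)\,p_t(x)\,\dd x.
\]
Here $m\in(0,1)$ is the mutation rate, and mutants have the probability density
$u(x)=x^\alpha u_0(x)$, with $u_0$ continuous and $u_0(0)>0$. The condensation
regime is
\[
\rho:=1-m\int_0^1\frac{u(x)}x\,\dd x>0.
\]
Consider a solution that starts as in Theorem~\ref{main thm} and converges weakly
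to $\rho\,\delta_0+m\,x^{-1}u(x)\,\dd x$. Then $\phi_t\to1-m$, so the convergence
is regular and $\gamma=1$. With $w_t=\exp\int_0^t(1-\frac{1-m}{\phi_s})\,\dd s$ we
find
\[
\frac{\dd}{\dd t}\Big(w_t\int_0^1\frac{p_t(x)}x\,\dd x\Big)
=w_t\Big(m\int_0^1\frac{u(x)}x\,\dd x-\frac{1-m}{\phi_t}\Big)
=-\big(\rho+o(1)\big)\,w_t.
\]
The differentiated quantity is positive, so $w$ must be integrable. In the general
case we make the same computation on a small interval $[0,\eps]$.

\section{Proof of the theorem}

For $t\in[0,\infty]$ let $b_t=\bsB[p_t]$ and $c_t=\bsC[p_t]$, and let
$\gamma_t(x)=(b_t(0)-b_t(x))/x$ for $x>0$. Stationarity gives $b_\infty(0)=0$,
because $\rho>0$, and then $\gamma_\infty(x)=c_\infty(x)\,x^{\alpha-1}/q(x)$ for
almost all small $x$. As $\gamma_\infty$ is continuous on $(0,\infty)$, it tends
to $\gamma$ at zero. By \eqref{regular} and the mean value theorem,
$\gamma_t\to\gamma_\infty$ and $c_t\to c_\infty$ uniformly on $(0,\delta]$. Hence
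\begin{equation}\label{joint limit}
\gamma_t(x)\to\gamma\quad\text{and}\quad c_t(x)\to\kappa_1
\qquad\text{as }(t,x)\to(\infty,0).
\end{equation}
We can therefore decrease $\delta$ and fix $T>0$ so that $\delta\leq1$, $\eta$ is
bounded on $[0,\delta]$, and
\begin{equation}\label{bounds}
\tfrac12\gamma\leq\gamma_t(x)\leq2\gamma,\qquad
\tfrac12\kappa_1\leq c_t(x)\leq2\kappa_1,\qquad p_t(x)\geq0
\end{equation}
for $t\geq T$ and $0<x\leq\delta$. For $0<\eps<\delta$ put
$\mu_t(\eps)=p_t([0,\eps])$. Weak convergence, applied to continuous upper and
lower approximations of $1_{[0,\eps]}$ supported in $[0,\delta]$, yields
\begin{equation}\label{mass}
\lim_{t\to\infty}\mu_t(\eps)=\mu_\infty(\eps),\qquad\text{and}\qquad
\mu_\infty(\eps)\downarrow\rho\ \text{ as }\eps\downarrow0.
\end{equation}

We remove the growth rate at the origin and the power $x^\beta$ by setting
\[
w_t=\e{-\int_0^tb_r(0)\,\dd r},\qquad
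f_t(x)=\frac{w_t\,p_t(x)}{x^\beta},\qquad
E_{s,t}(x)=\e{\int_s^t(b_r(x)-b_r(0))\,\dd r}.
\]
For $x>0$, equation \eqref{main equation} turns into
\begin{equation}\label{ode}
\partial_t\big(w_t\,p_t(x)\big)=w_t\big(x^\alpha c_t(x)-x\,\gamma_t(x)\,p_t(x)\big),
\end{equation}
and variation of constants gives, for $0\leq s\leq t$,
\begin{equation}\label{duhamel}
f_t(x)=E_{s,t}(x)f_s(x)+x^{\alpha-\beta}\int_s^tE_{r,t}(x)\,c_r(x)\,w_r\,\dd r.
\end{equation}
Take $s=0$, where $f_0(x)=x^{\alpha_0-\beta}\eta(x)$. We see that $f_t$ is
bounded on $(0,\delta]$, locally uniformly in $t$, and by dominated convergence
that
\begin{equation}\label{at zero}
f_t(0):=\lim_{x\downarrow0}f_t(x)
=1_{\{\alpha_0=\beta\}}\,\eta(0)+1_{\{\alpha=\beta\}}\int_0^tc_r(0)\,w_r\,\dd r.
\end{equation}
For $T\leq s\leq t$ and $0<x\leq\delta$, the bounds \eqref{bounds} give
$E_{s,t}(x)\leq\e{-\gamma x(t-s)/2}$ and
\begin{equation}\label{source}
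0\leq f_t(x)-E_{s,t}(x)f_s(x)\leq2\kappa_1\int_s^t\e{-\gamma x(t-r)/2}\,w_r\,\dd r.
\end{equation}

The first proposition is the key step.

\begin{proposition}\label{integrable}
We have $\int_0^\infty w_t\,\dd t<\infty$.
\end{proposition}

\begin{proof}
Fix $\eps\in(0,\delta)$ with $2\kappa_1\eps^\alpha/\alpha<\gamma\rho/4$. For
$t\geq T$ the quantity
\[
H_t=w_t\int_0^\eps\frac{p_t(x)}x\,\dd x=\int_0^\eps x^{\beta-1}f_t(x)\,\dd x
\]
is finite and nonnegative. Divide \eqref{ode} by $x$, integrate in space and time,
and use \eqref{bounds}. This gives, for $T\leq s\leq t$,
\[
H_t-H_s\leq\int_s^t
\Big(\frac{2\kappa_1\eps^\alpha}\alpha-\frac\gamma2\,\mu_r(\eps)\Big)w_r\,\dd r.
\]
By \eqref{mass} we can choose $s$ so that the bracket is at most $-\gamma\rho/4$
for all $r\geq s$. Then $\int_s^tw_r\,\dd r\leq4H_s/(\gamma\rho)$ for every
$t\geq s$.
\end{proof}

Consequently the right hand side of \eqref{source} is at most
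\[
R_s:=2\kappa_1\int_s^\infty w_r\,\dd r,
\]
which tends to zero as $s\to\infty$. Switching off the source at a late time thus
changes $f_t$ by a uniformly small amount. This identifies the profile.

\begin{proposition}\label{profile}
The supremum $K$ of $f_t(x)$ over $t\geq T$ and $0\leq x\leq\delta$ is finite.
There is $A\in(0,\infty)$ such that $f_t(x/t)\to A\,\e{-\gamma x}$ as
$t\to\infty$, uniformly for $x$ in compact subsets of $\bbR_0^+$.
\end{proposition}

\begin{proof}
By \eqref{source} we have $0\leq f_t\leq f_T+R_T$, so $K<\infty$. By
\eqref{at zero}, the nonnegative function $t\mapsto f_t(0)$ on $[T,\infty)$ is
strictly increasing if $\alpha=\beta$, and is equal to $\eta(0)>0$ otherwise. In
both cases it has a limit $A\in(0,K]$.

Fix $s\geq T$ and $X>0$. By \eqref{joint limit}, \eqref{bounds} and
\eqref{at zero},
\[
E_{s,t}(\tfrac xt)\,f_s(\tfrac xt)
=\exp\Big(-\frac xt\int_s^t\gamma_r(\tfrac xt)\,\dd r\Big)f_s(\tfrac xt)
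\longrightarrow\e{-\gamma x}f_s(0)
\]
as $t\to\infty$, uniformly in $0<x\leq X$. So \eqref{source} implies
\[
\limsup_{t\to\infty}\ \sup_{0\leq x\leq X}\big|f_t(\tfrac xt)-A\,\e{-\gamma x}\big|
\leq|f_s(0)-A|+R_s,
\]
and we let $s\to\infty$.
\end{proof}

With $Q_t=t^{1+\beta}w_t$, the definition of $f_t$ reads
\begin{equation}\label{rescaled}
\tfrac1t\,p_t(\tfrac xt)=\frac{x^\beta f_t(x/t)}{Q_t}.
\end{equation}
This also holds at $x=0$, since $p_0(0)=0$ and \eqref{main equation} force
$p_t(0)=0$. Only the scalar $Q_t$ is still unknown, and the mass of the
condensate determines it.

\begin{proposition}\label{height}
We have $\lim_{t\to\infty}Q_t=A/C$.
\end{proposition}

\begin{proof}
Let $0<\eps<\delta$ and $t\geq2T$. On $(0,\delta]$ write $f_t=u_t+v_t$, where
$u_t=E_{t/2,t}\,f_{t/2}$. Since $0\leq v_t\leq R_{t/2}$,
Proposition~\ref{profile} shows that $u_t(x/t)\to A\,\e{-\gamma x}$. Also
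$0\leq u_t(x/t)\leq K\e{-\gamma x/4}$ for $0<x\leq\delta t$. By dominated
convergence,
\[
t^{1+\beta}\int_0^\eps x^\beta u_t(x)\,\dd x
=\int_0^{\eps t}x^\beta u_t(\tfrac xt)\,\dd x
\longrightarrow A\int_0^\infty x^\beta\e{-\gamma x}\,\dd x=\frac{A\rho}C.
\]
Next let $M_t=\max_{0\leq r\leq t}Q_r$. For $t/2\leq r\leq t$ we have
$w_r\leq(2/t)^{1+\beta}M_t$, so \eqref{source} gives
$v_t(x)\leq\frac{4\kappa_1}{\gamma x}(2/t)^{1+\beta}M_t$. Therefore
\[
0\leq t^{1+\beta}\int_0^\eps x^\beta v_t(x)\,\dd x\leq L\,\eps^\beta M_t,
\qquad L:=\frac{2^{3+\beta}\kappa_1}{\beta\gamma}.
\]
The contributions of $u_t$ and $v_t$ add up to $Q_t\,\mu_t(\eps)$. Thus, for each
fixed $\eps$,
\begin{equation}\label{balance}
\Big|Q_t\,\mu_t(\eps)-\frac{A\rho}C\Big|\leq L\,\eps^\beta M_t+o(1)
\qquad\text{as }t\to\infty.
\end{equation}

If the continuous function $Q$ were unbounded, there would be times
$t_n\to\infty$ with $Q_{t_n}=M_{t_n}\to\infty$. Dividing \eqref{balance} by
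$Q_{t_n}$ and using \eqref{mass}, we would get $\rho\leq L\eps^\beta$, which is
false for small $\eps$. Hence $M:=\sup_tQ_t$ is finite. By \eqref{balance}, every
limit point $Q_*$ of $Q_t$ as $t\to\infty$ satisfies
$|Q_*\,\mu_\infty(\eps)-A\rho/C|\leq L\eps^\beta M$. Letting $\eps\downarrow0$
gives $Q_*=A/C$.
\end{proof}

Inserting Propositions~\ref{profile} and~\ref{height} into \eqref{rescaled} gives
\eqref{shape}. This proves Theorem~\ref{main thm}.

\section{Appendix: densities that change sign}

This appendix explains the role of \eqref{sign} if signed densities are admitted.
It is not part of the proof.

Often \eqref{sign} is automatic. Formulas \eqref{joint limit}, \eqref{duhamel} and
\eqref{at zero} do not depend on it. If $\alpha_0<\alpha$, or if
$\bsC[p_t](0)\geq0$ for all $t$, then \eqref{at zero} gives $f_s(0)>0$ for some
$s\geq T$. So $f_s$ is positive near zero, and by \eqref{duhamel} all later $f_t$
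are positive on a common neighborhood of zero. Hence \eqref{sign} holds with a
smaller $\delta$.

In general the condition cannot be omitted. The function
\[
G(y)=y^3\e{-y}\int_1^yz^{-3}\e{z}\,\dd z
\]
solves $G'=(3/y-1)\,G+1$. By l'H\^opital's rule, $G(y)/y\to-\frac12$ as
$y\downarrow0$ and $G(y)\to1$ as $y\to\infty$. So $G$ is bounded, $G(0)=0$ by
continuous extension, and $|G(y)|\leq Ny$ for some $N$. Put $\tau=1+t$ and
$\psi(t)=(N+1)\max\{1-t,0\}^2$, and define
\begin{gather*}
p_t(x)=\e{-x}\big(\tau^3x^2\e{-\tau x}+G(\tau x)+x\,\psi(t)\big),\\
b_t(x)=\frac3\tau-x,\qquad
c_t(x)=\e{-x}\big(1+\psi'(t)-b_t(x)\,\psi(t)\big).
\end{gather*}
Differentiation shows that $\partial_tp_t=b_tp_t+x\,c_t$. The function $p_0(x)/x$
extends to a positive continuous function on $\bbR_0^+$. The measures $p_t$
converge weakly to $p_\infty=2\delta_0+\e{-x}\dd x$, and the coefficients converge
in the sense of \eqref{regular} to $b_\infty(x)=-x$ and $c_\infty(x)=\e{-x}$.

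The slope of $p_t$ at zero is $\psi(t)-\tau/2$, which is strictly decreasing in
$t$. The $p_t$ are therefore distinct, and we may define $\bsB[p_t]=b_t$ and
$\bsC[p_t]=c_t$ for $t\in[0,\infty]$, with $\bsB=\bsC=0$ elsewhere on $\caM_0$.
Then $p_\infty$ is stationary. All assumptions of Section~\ref{sec2} other than
\eqref{sign} hold, with $\alpha=\alpha_0=\gamma=1$ and $\rho=2$. However,
$\frac1tp_t(\frac xt)$ converges to $x^2\e{-x}$, whereas \eqref{shape} would give
$2x\,\e{-x}$.

\begin{thebibliography}{9}

\bibitem{BDM}
V.~Betz, S.~Dereich and P.~M\"orters,
\emph{The shape of the emerging condensate in effective models of condensation},
Ann. Henri Poincar\'e \textbf{19} (2018). Numbering and formulas are cited from
arXiv:1711.08355.

\bibitem{BSP}
E.~Buffet, Ph.~de Smedt and J.\,V.~Pul\'e,
\emph{On the dynamics of Bose--Einstein condensation},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 413--451.

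\bibitem{CG}
B.~Cloez and P.~Gabriel,
\emph{Fast, slow convergence, and concentration in the house of cards
replicator-mutator model}, arXiv:2203.07924.

\bibitem{DM13}
S.~Dereich and P.~M\"orters,
\emph{Emergence of condensation in Kingman's model of selection and mutation},
Acta Appl. Math. \textbf{127} (2013), 17--26; arXiv:1207.6203.

\bibitem{EMV04}
M.~Escobedo, S.~Mischler and J.\,J.\,L.~Vel\'azquez,
\emph{Asymptotic description of Dirac mass formation in kinetic equations for
quantum particles}, J. Differential Equations \textbf{202} (2004), 208--230.

\bibitem{K78}
J.\,F.\,C.~Kingman,
\emph{A simple model for the balance between selection and mutation},
J. Appl. Probab. \textbf{15} (1978), 1--12.

\end{thebibliography}

\end{document}
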